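\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}[1]{\mathbf P\{#1\}}

\begin{document}

\title[Kolmogorov bounds for Dickman approximation]{A short proof of the optimal Kolmogorov bounds for Dickman approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhattacharjee and Schulte (2022) used Stein's method to find the optimal rates, in the Kolmogorov distance, at which certain weighted sums of Bernoulli or Poisson random variables approach a generalized Dickman distribution. We give a short and self-contained proof of their upper and lower bounds, for the full range of parameters. Our main tool is a stability estimate for the size-bias equation of the Dickman distribution, which takes a single integration to prove. One expansion of the error in this equation then leads to both the upper and the lower bounds.
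\end{abstract}

\maketitle

\section{Introduction and main results}

For $\theta>0$, a non-negative random variable $D_\theta$ is said to have the generalized Dickman distribution with parameter $\theta$ if
\begin{equation}\label{eq:def}
D_\theta =_d U^{1/\theta}(D_\theta+1),
\end{equation}
where $U$ is uniform on $[0,1]$ and independent of $D_\theta$, and $=_d$ means that the two sides have the same law. This equation has exactly one solution in law \cite{Ve79}. The family goes back to Dickman's study of integers without large prime factors \cite{Di30}. It also describes limits in logarithmic combinatorial structures \cite{ABT}, in the Quickselect algorithm \cite{HT02} and in increasing trees \cite{KP07}.

Error bounds for such limit theorems in distances of Wasserstein type can be found in \cite{ABT,BN11,Go18,BG19}. Here we work with the Kolmogorov distance. Writing $F_X(x)=\Prob{X\le x}$, $x\in\R$, for the distribution function of a random variable $X$, it is given by
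$$
d_K(X,Y)=\sup_{x\in\R}|F_X(x)-F_Y(x)|.
$$
The purpose of this paper is to give a simple proof of the following result of Bhattacharjee and Schulte.

\begin{theorem}[{\cite[Theorem~1.1]{BS22}}]\label{thm:ber}
Let $\theta>0$ and $\beta\in\R$, and let $n$ and $l$ be positive integers with $n\ge l\ge\theta-\beta$. Put $W_n=n^{-1}\sum_{k=l}^n kB_k$, where the $B_k$ are independent Bernoulli random variables with means $\theta/(k+\beta)$. Then
\begin{equation}\label{eq:upper}
d_K(W_n,D_\theta)\le
\begin{dcases}
C\,\frac{l+|\beta|\log(n/l)}{n}, & \theta\ge1,\\
C\,\frac{l^\theta}{n^\theta}, & \theta\in(0,1),
\end{dcases}
\end{equation}
and
\begin{equation}\label{eq:lower}
d_K(W_n,D_\theta)\ge
\begin{dcases}
C'\,\frac{1+|\beta|\log n}{n}, & \theta\ge1,\\
\frac{C'}{n^\theta}, & \theta\in(0,1),
\end{dcases}
\end{equation}
where $C\in(0,\infty)$ depends only on $\theta$ and $\beta$, and $C'\in(0,\infty)$ only on $\theta$, $\beta$ and $l$.
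\end{theorem}

The same argument covers Poisson summands.

\begin{theorem}[{\cite[Theorem~1.4]{BS22}}]\label{thm:poi}
Let $\theta>0$ and $\beta\in\R$, and let $n$ and $l$ be positive integers with $n\ge l>-\beta$. Then \eqref{eq:upper} and \eqref{eq:lower} hold for $W_n=n^{-1}\sum_{k=l}^n kP_k$, where the $P_k$ are independent Poisson random variables with means $\theta/(k+\beta)$.
\end{theorem}

In \cite{BS22}, the Stein equation for an indicator test function is solved by an infinite series, and the derivative of the solution is split into monotone parts. Estimating the resulting terms with the help of bounds on the Dickman density gives an inequality with $d_K(W_n,D_\theta)$ on both sides, from which \eqref{eq:upper} is extracted. The logarithm in \eqref{eq:lower} comes from separate coupling constructions, which depend on the sign of $\beta$. Recently, Bhattacharjee \cite{Bh26} combined the same decomposition of the Stein solution with size biasing to treat much more general sums. For $\theta<1$ and $\beta\ne0$, his general bound is of order $(n^{-1}\log n)^\theta$ in the present setting.

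Our proof needs no Stein solution, no density bound and no coupling. For a non-negative random variable $W$ with finite mean, we consider the function
\begin{equation}\label{eq:delta}
\delta_W(x)=\E\,[W\mathds{1}(W\le x)]-\theta\int_0^1F_W(x-u)\,du,\qquad x>0.
\end{equation}
It vanishes for $W=D_\theta$, which is the well-known fact that size biasing $D_\theta$ amounts to adding an independent uniform random variable (see e.g.\ \cite{ABT,AGK}). The next result compares $\delta_W$ with the approximation error in both directions. We write $\|\cdot\|$ for the supremum norm on $(0,\infty)$.

\begin{theorem}\label{thm:stab}
Let $\theta>0$, and let $W$ be a non-negative random variable with finite mean. For every $x>0$,
\begin{enumerate}
\item[(a)] $x\,|F_W(x)-F_{D_\theta}(x)|\le 2(1+\theta)\|\delta_W\|$;
\item[(b)] $|\delta_W(x)|\le(2x+\theta)\,d_K(W,D_\theta)$.
\end{enumerate}
\end{theorem}

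We compute $\delta_{W_n}$ up to an error of order $1/n$. Part (a) then controls the distribution function of $W_n$ on $[1,\infty)$. Nothing has to be estimated near the origin, because the value of this function at $m/n<1$ is an explicit multiple of the value of the distribution function of $W_m$ at $1$. Part (b), applied at a single point, gives the logarithm in the lower bound.

Several ingredients have predecessors. Closest to Theorem~\ref{thm:stab}(a) is an estimate of Barbour and Nietlispach \cite[Section~3]{BN11}, derived from the Stein factor in \cite[Lemma~9.3]{ABT}. It compares a weighted sum with a compound Poisson law on the integers and has the same weight $1/x$. The inequality $\|H\|\le\|\delta_W\|$ in our proof is a dual counterpart of the first derivative bound for Stein solutions in \cite{BG19}, and the factor $\theta/(1+\theta)$ behind it is the contraction constant of the map in \eqref{eq:def}. That a small value of the sum forces the summands of large index to vanish is a familiar device, used for example in \cite{BN11}. Finally, the bound on a harmonic sum over a dyadic range in Lemma~\ref{lem:exp} and the lattice argument for \eqref{eq:lattice} are taken from the proofs of Theorem~3.4 and Proposition~4.1 in \cite{BS22}. What is new here is the direct proof of Theorem~\ref{thm:stab}, and the way in which it combines with rescaling to give all the sharp rates. None of the results just mentioned is assumed below.

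Section~\ref{sec:stab} contains the proof of Theorem~\ref{thm:stab}. The upper and lower bounds of Theorem~\ref{thm:ber} are derived in Sections~\ref{sec:upper} and~\ref{sec:lower}, respectively, and Section~\ref{sec:poi} lists the changes needed for Theorem~\ref{thm:poi}.

\section{Stability of the size-bias equation}\label{sec:stab}

From now on we abbreviate $F=F_{D_\theta}$. The following lemma collects the standard facts about $D_\theta$ that we need.

\begin{lemma}\label{lem:dickman}
The function $F$ is continuous, $F(1)>0$, and $F(x)=x^\theta F(1)$ for $x\in[0,1]$. Moreover, $\E\,[D_\theta]=\theta$ and $\delta_{D_\theta}\equiv0$.
\end{lemma}

\begin{proof}
For $x>0$, conditioning on $U$ in \eqref{eq:def} and substituting $y=xu^{-1/\theta}$ gives
$$
F(x)=\int_0^1F(xu^{-1/\theta}-1)\,du=\theta x^\theta\int_x^\infty\frac{F(y-1)}{y^{1+\theta}}\,dy.
$$
The last integrand vanishes for $y<1$ and is positive for large $y$, so the claims about $F$ follow. Differentiating, we get $xF'(x)=\theta(F(x)-F(x-1))$ for $x>0$. Integration over $(0,x]$ yields
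$$
\E\,[D_\theta\mathds{1}(D_\theta\le x)]=\theta\int_{x-1}^xF(y)\,dy.
$$
Thus $\delta_{D_\theta}\equiv0$, and letting $x\to\infty$ shows that $\E\,[D_\theta]=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $G=F_W-F$ and $H(x)=\int_{-\infty}^xG(y)\,dy$. The function $H$ is Lipschitz and vanishes on $(-\infty,0]$. It is bounded by $\E\,[W]+\theta$, since $|G|\le(1-F_W)+(1-F)$. We have $\E\,[W\mathds{1}(W\le x)]=xF_W(x)-\int_0^xF_W(y)\,dy$, and likewise for $D_\theta$. Subtracting $\delta_{D_\theta}\equiv0$ from $\delta_W$, we therefore obtain
\begin{equation}\label{eq:key}
\delta_W(x)=xG(x)-H(x)-\theta\big(H(x)-H(x-1)\big),\qquad x>0.
\end{equation}
Part (b) follows at once from $|G|\le d_K(W,D_\theta)$.

For part (a), note that $H'=G$ almost everywhere, so that by \eqref{eq:key} the derivative of $y^{-1-\theta}H(y)$ is $y^{-2-\theta}(\delta_W(y)-\theta H(y-1))$ for almost every $y>0$. As $H$ is bounded, integrating over $(x,\infty)$ gives
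$$
|H(x)|=x^{1+\theta}\left|\int_x^\infty\frac{\delta_W(y)-\theta H(y-1)}{y^{2+\theta}}\,dy\right|\le\frac{\|\delta_W\|+\theta\|H\|}{1+\theta},\qquad x>0.
$$
Taking the supremum over $x$, we find that $\|H\|\le\|\delta_W\|$. Now \eqref{eq:key} implies
$$
x|G(x)|\le\|\delta_W\|+(1+2\theta)\|H\|\le2(1+\theta)\|\delta_W\|.\qedhere
$$
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section and the next, we are in the setting of Theorem~\ref{thm:ber}. All constants implied by the notation $O(\cdot)$ depend only on $\theta$ and $\beta$. We write $S_n=nW_n$, $F_n=F_{W_n}$ and $p_k=\theta/(k+\beta)$ for $k\ge l$. Since $p_k\le1$,
\begin{equation}\label{eq:pk}
kp_k=\theta-\beta p_k\le b:=\theta+|\beta|,\qquad k\ge l.
\end{equation}
Both \eqref{eq:upper} and \eqref{eq:lower} rest on the following expansion.

\begin{lemma}\label{lem:exp}
For all $n\ge l$ and $x>0$,
$$
n\,\delta_{W_n}(x)=-\theta\sum_{k=1}^{l-1}F_n\Big(x-\frac kn\Big)-\beta\sum_{k=l}^np_kF_n\Big(x-\frac kn\Big)+O(1).
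$$
\end{lemma}

\begin{proof}
Put $t=nx$ and $S_n^{(k)}=S_n-kB_k$. As $B_k$ and $S_n^{(k)}$ are independent,
\begin{equation}\label{eq:sb}
n\,\E\,[W_n\mathds{1}(W_n\le x)]=\sum_{k=l}^nkp_k\,\Prob{S_n^{(k)}\le t-k}=\sum_{k=l}^nkp_k\Big(F_n\Big(x-\frac kn\Big)+r_k\Big),
\end{equation}
where
$$
r_k=\Prob{S_n^{(k)}\le t-k}-\Prob{S_n\le t-k}=p_k\,\Prob{k\le t-S_n^{(k)}<2k}.
$$
Because $\Prob{S_n^{(k)}\ne S_n}=p_k$, we have $0\le r_k\le p_k\Prob{k\le t-S_n<2k}+p_k^2$. Hence, by \eqref{eq:pk},
$$
0\le\sum_{k=l}^nkp_kr_k\le b^2\,\E\left[\sum_{k=1}^\infty\frac{\mathds{1}(k\le t-S_n<2k)}{k}\right]+b^3\sum_{k=1}^\infty\frac1{k^2}\le b^2+2b^3.
$$
Here we used that the sum inside the expectation is at most $1$: if $j$ is the least index contributing to it, then all contributing indices lie in $[j,2j)$.

Next, since $F_n$ is non-decreasing,
\begin{equation}\label{eq:riemann}
0\le n\int_0^1F_n(x-u)\,du-\sum_{k=1}^nF_n\Big(x-\frac kn\Big)\le F_n(x)-F_n(x-1)\le1.
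\end{equation}
It remains to insert \eqref{eq:sb} and \eqref{eq:riemann} into \eqref{eq:delta} and to recall that $kp_k-\theta=-\beta p_k$ for $k\ge l$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ber}]
For $m\ge l$, let $L_m=l+|\beta|\log(m/l)$. By \eqref{eq:pk}, we have $\sum_{k=l}^np_k\le b(1+\log(n/l))$, so Lemma~\ref{lem:exp} gives $\|\delta_{W_n}\|=O(L_n/n)$. Theorem~\ref{thm:stab}(a) then shows that
\begin{equation}\label{eq:large}
\sup_{x\ge1}|F_n(x)-F(x)|=O(L_n/n)\qquad\text{for every }n\ge l.
\end{equation}

We handle $x<1$ by rescaling. For $k>l$, we have $p_k\le\theta/(1+\theta)$ and, by \eqref{eq:pk}, $p_k=\theta/k+O(k^{-2})$. Thus $\log(1-p_k)=\theta\log(1-1/k)+O(k^{-2})$, and summing over $k$ gives, for $l\le m\le n$,
\begin{equation}\label{eq:pi}
\pi_{m,n}:=\Prob{B_k=0\text{ for all }m<k\le n}=\Big(\frac mn\Big)^\theta\big(1+O(1/m)\big).
\end{equation}
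Let $x\in[l/n,1)$ and $m=\lfloor nx\rfloor$. The event $\{W_n\le x\}=\{S_n\le m\}$ occurs exactly when $S_m\le m$ and $B_k=0$ for all $m<k\le n$. Using independence and Lemma~\ref{lem:dickman}, we get
$$
F_n(x)=\pi_{m,n}F_m(1)\qquad\text{and}\qquad F(x)=x^\theta F(1)=\Big(\frac mn\Big)^\theta\big(1+O(1/m)\big)F(1).
$$
Therefore, by \eqref{eq:pi} and by \eqref{eq:large} with $m$ in place of $n$,
$$
|F_n(x)-F(x)|\le\Big(\frac mn\Big)^\theta\big(|F_m(1)-F(1)|+O(1/m)\big)=O\Big(\Big(\frac mn\Big)^\theta\frac{L_m}{m}\Big).
$$
For $x<l/n$, both $F_n(x)\le\pi_{l,n}$ and $F(x)$ are $O((l/n)^\theta)$, which is the same bound with $m=l$. Together with \eqref{eq:large}, this proves
$$
d_K(W_n,D_\theta)=O\Big(\max_{l\le m\le n}\Big(\frac mn\Big)^\theta\frac{L_m}{m}\Big).
$$
If $\theta\ge1$, the maximum is attained at $m=n$ and equals $L_n/n$. If $\theta<1$, then with $s=m/l\ge1$,
$$
\Big(\frac mn\Big)^\theta\frac{L_m}{m}\le\Big(\frac ln\Big)^\theta\,\frac{1+|\beta|\log s}{s^{1-\theta}}=O\Big(\Big(\frac ln\Big)^\theta\Big).
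$$
In both cases we obtain \eqref{eq:upper}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We keep the notation of Section~\ref{sec:upper} and write $d_n=d_K(W_n,D_\theta)$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ber}]
For each integer $j$, the function $F_n$ is constant on $[j/n,(j+1)/n)$. As $F$ is continuous, it follows that $2d_n\ge F((j+1)/n)-F(j/n)$. We choose $j=0$ if $\theta<1$, and $j=n-1$ if $\theta\ge1$, in which case $1-(1-1/n)^\theta\ge1/n$. By Lemma~\ref{lem:dickman},
\begin{equation}\label{eq:lattice}
d_n\ge\frac{F(1)}{2}\,n^{-\min\{\theta,1\}}.
\end{equation}
This settles the case $\theta<1$.

Now let $\theta\ge1$ and put $x_0=1+2b$. We have $\E\,[W_n]\le b$ by \eqref{eq:pk}, so Markov's inequality gives $F_n(x_0-k/n)\ge F_n(2b)\ge1/2$ for all $k\le n$. Also, $p_k\ge\theta/((1+|\beta|)k)$ for $k\ge l$. Hence Theorem~\ref{thm:stab}(b) and Lemma~\ref{lem:exp} yield
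\begin{equation}\label{eq:log}
(2x_0+\theta)\,nd_n\ge n|\delta_{W_n}(x_0)|\ge\frac{|\beta|}{2}\sum_{k=l}^np_k-O(l)\ge\frac{\theta|\beta|}{2(1+|\beta|)}\log\frac nl-O(l).
\end{equation}
Since $\log l\le l$, this shows that $1+|\beta|\log n=O(nd_n+l)$. By \eqref{eq:lattice}, we have $nd_n\ge F(1)/2$, and so $1+|\beta|\log n=O(l\,nd_n)$ for all $n\ge l$. This is \eqref{eq:lower}.
\end{proof}

\begin{remark}
The argument also recovers the fact, noted in \cite[Section~4]{BS22}, that \eqref{eq:upper} is sharp jointly in $n$ and $l$ if $\theta<1$ or $\beta\ge0$. Indeed, $F_n$ is constant on $[0,l/n)$, so $2d_n\ge F(1)(l/n)^\theta$, which covers $\theta<1$. If $\theta\ge1$ and $\beta\ge0$, the two sums in Lemma~\ref{lem:exp} enter with the same sign. We may then replace $-O(l)$ in \eqref{eq:log} by $\theta(l-1)/2-O(1)$, and conclude that $L_n=O(nd_n+1)=O(nd_n)$.
\end{remark}

\section{Proof of Theorem~\ref{thm:poi}}\label{sec:poi}

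Replace $B_k$ by $P_k$ throughout Sections~\ref{sec:upper} and~\ref{sec:lower}. The summands are still independent, non-negative and integer-valued, with means $p_k$. Their precise law and the assumption $l\ge\theta-\beta$ were used in only three places.

First, \eqref{eq:pk} now holds with $b=\theta+|\beta|p^*$, where $p^*$ is the maximum of $\theta/(k+\beta)$ over the positive integers $k>-\beta$. This constant again depends only on $\theta$ and $\beta$. Second, the identity $\E\,[P_kg(P_k)]=p_k\E\,[g(P_k+1)]$ for bounded $g$ gives
$$
n\,\E\,[W_n\mathds{1}(W_n\le x)]=\sum_{k=l}^nkp_kF_n\Big(x-\frac kn\Big).
$$
This takes the place of \eqref{eq:sb}, with no remainders $r_k$ to estimate, and Lemma~\ref{lem:exp} follows. Third, $\log\Prob{P_k=0}=-p_k=\theta\log(1-1/k)+O(k^{-2})$ for $k>l$, so \eqref{eq:pi} remains valid. The rest of the proofs of \eqref{eq:upper} and \eqref{eq:lower} is unchanged.\qed

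\end{document}
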